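\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb A^1_*}
\newcommand{\cl}{\mathcal}
\newcommand{\Pb}{\overline{\mathcal P}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mo}[1]{\overline M_{0,#1}}
\newcommand{\ord}[1]{\langle #1\rangle}
\newcommand{\bal}{{\rm bal}}

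\begin{document}

\begin{center}
{\bf\Large The stack of stable Potts curves over $\Z$\\[2mm]
and its fibres at the wild primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\footnotesize\noindent{\bf Abstract}: We compactify the stack of $N$-Potts curves over $\Z$, for every odd $N\ge3$ and with no prime inverted. We identify the objects of the compactification over an arbitrary base, and show that its moduli space is an explicit semistable model of the projective line over the real cyclotomic integers. We list the stable curves at the primes dividing $N$, and prove that the moduli space commutes with all base changes exactly when $N$ is prime. Over $\Z[1/2]$ we also determine the compactification and its moduli space for hyperelliptic curves of any genus with an automorphism of odd order.\par}

\bigskip

Let $N\ge 3$ be odd. An \emph{$N$-Potts curve} is a smooth hyperelliptic curve of genus $N-1$ with an automorphism $\sigma$ of order $N$; the quotient by $\sigma$ is then a projective line. These curves form one of the few families of Galois covers whose moduli can be followed into the characteristics of wild ramification.

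Let $\zeta$ be a primitive $N$-th root of unity, $R=\Z[\zeta+\zeta^{-1}]$, and $K$ the fraction field of $R$. Romagny~\cite{Ro} proved that over $\Z[1/2]$ the stack $\cl P_N$ of $N$-Potts curves has as moduli space the punctured line $\Gm$ over $R[1/2]$ if $N$ is prime, and over $R[1/2N]$ otherwise. For $N=p$ prime he showed that this space commutes with reduction modulo $p$. He compactified the tame geometric fibres and predicted the compactification over $\Z[1/2N]$. For $p\mid N$ he left three questions open: to describe the stable $p$-Potts curves, to decide whether a one-dimensional stack of stable $N$-Potts curves exists in characteristic $p$, and to find the stable reductions when $N$ is composite.

\medskip

In this article we extend his theorem to stable curves and to all primes, including $2$, and we answer these questions. Let $\Pb_N$ be the closure of $\cl P_N$ in the stack of stable curves equipped with $\sigma$ and an involution. Potts curves have an invariant $J$, equal to $16$ times the tame invariant $j$ of~\cite{Ro}. For every prime power $p^i>1$ dividing $N$, put
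$$
J_{p,i}=p^{2i}\lambda_p\,J,\qquad \lambda_p=2-\zeta^{N/p}-\zeta^{-N/p}.
$$
Our main result is the following (theorem~\ref{main}):
\begin{itemize}
\item The stack $\Pb_N$ is proper and flat over $\Z$. A family belongs to it if and only if its geometric fibres do and $\sigma$ is balanced at the nodes, in the sense of~\ref{defbal}.
\item The moduli space of $\Pb_N$ is the closure $X_N$ of the image of $(J_{p,i}):\PP^1_K\to\prod_{p^i\mid N}\PP^1_R$. In particular it is $\PP^1_R$ when $N$ is prime.
\end{itemize}
At a prime of $R$ above $p$, where $N=p^\alpha m$ with $\alpha\ge1$ and $p\nmid m$, we obtain the following (theorems~\ref{list}, \ref{basechange} and~\ref{regular}):
\begin{itemize}
\item The fibre of $X_N$ is a chain of $\alpha$ lines if $m=1$, and of $\alpha+1$ lines if $m>1$. We list the stable curves that it classifies.
\item If $N$ is prime, then $\Pb_N$ is regular and its moduli space commutes with every base change. If $N$ is composite, then $\Pb_N$ is not normal, and its moduli space commutes with reduction modulo a prime only when that prime does not divide $N$.
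\end{itemize}
Away from $2$ the method does not need the genus to be $N-1$ (theorems~\ref{tower} and~\ref{allgenus}):
\begin{itemize}
\item Over $\Z[1/2]$, the closure of the stack of hyperelliptic curves of genus $g$ with an automorphism of order $N$ has a similar modular description. Its moduli space is normal. It is the quotient by a finite group of an explicit tower of universal curves over $R$ or $\Z[\zeta]$.
\end{itemize}
We also add characteristic $2$ to the list of Picard groups in~\cite{Ro} (corollary~\ref{picard}). We do not treat the prime $2$ in genus other than $N-1$, nor the Picard group of $\Pb_N$.

\medskip

Some earlier work is close to ours. For $N=p$, the three possible stable reductions and the threshold between them follow from Lehr's results on $p$-cyclic covers with four branch points~\cite{Le}. Reading the reduction of a hyperelliptic curve from its branch points is classical~\cite{Bo,DDMM}; see~\cite{CV} for a related family. Proper stacks of covers of prime degree in mixed characteristic are constructed in~\cite{AR,Hi}; see also~\cite{Ma}. The idea of taking a closure in a space where the branch points cannot collide comes from Abramovich and Oort~\cite{AO}. Temkin~\cite{Te} uses it for modular curves of level $p$ and finds conditions on the group action that cut out the closure. He also computes the scheme called $Z_{1,1}$ below, for $N$ prime. For rational curves with a cyclic action over $\mathbb C$, see~\cite{CDHLR}. The role of the real cyclotomic polynomial in wild deformations is due to Bertin and M\'ezard~\cite{BM}.

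\medskip

The article is organized as follows. Section~1 contains preliminaries. Section~2 treats the primes not dividing $N$, using the quotient by $\sigma$. Sections~3 and~4 treat the odd primes, in any genus, using the hyperelliptic quotient. Since $N$ is odd, these two cases cover $\Spec\Z$, and they are combined in section~5. Section~6 describes the wild fibres.

\medskip

\emph{Conventions}. Moduli spaces are coarse and closures are schematic. The \emph{local ring} of a stack at a geometric point is the completed strict local ring. An automorphism of a family has order $d$ if it has order $d$ on every fibre. For $d\ge3$ we write the cyclotomic polynomial as $\Phi_d(t)=t^{\varphi(d)/2}\psi_d(t+t^{-1})$. Thus $R=\Z[\eta]/(\psi_N(\eta))$, with $\eta=\zeta+\zeta^{-1}$. Once a prime $p$ is fixed, $N=p^\alpha m$ with $p\nmid m$. The sign $\propto$ means equality up to a unit.

\section{Preliminaries}

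\subsection{Homographies and pointed lines}

For an invertible $2\times2$ matrix $M$, put $\eta(M)=\tr(M)^2/\det(M)-2$. If $\eta(M)=t+t^{-1}$, then $\eta(M^d)=t^d+t^{-d}$.

\begin{lemm}\label{CH}
Let $A$ be a local ring, $M\in\GL_2(A)$, and $d\ge3$ odd. If $\prod_{1<d'\mid d}\psi_{d'}(\eta(M))=0$, then $M^d$ is scalar. The converse holds if $M$ is not scalar modulo the maximal ideal.
\end{lemm}

\begin{proof}
By Cayley--Hamilton, $M^d$ is congruent to $\frac{\mu^d-\mu'^d}{\mu-\mu'}M$ modulo scalar matrices, where $\mu,\mu'$ are the formal eigenvalues. The coefficient is $\det(M)^{(d-1)/2}$ times the given product.
\end{proof}

The cross-ratios embed $\Mo n$ in a product of projective lines over $\Z$, and $\Mo{n+1}\to\Mo n$ is the universal curve~\cite{GHP,Kn}.

Let $\Omega$ be an algebraically closed field with a real valuation $v$ and residue field $k$. A \emph{disc} is a set $\Delta=\{x: v(x-c)\ge v(s)\}$, $s\neq0$. The coordinate $(x-c)/s$ gives a reduction map $\PP^1(\Omega)\to\PP^1(k)$, whose fibres we call the \emph{classes} of $\Delta$. One class is the complement of $\Delta$. The components of the stable reduction of a pointed line correspond to the discs in which the marked points occupy at least three classes. Four points lie in four distinct classes of some disc if and only if their cross-ratio does not reduce to $0,1,\infty$.

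We use the following result from~\cite[\S\S3--4]{ACV}.

\begin{theo}[Abramovich--Corti--Vistoli]\label{ACV}
For a finite group $G$, the admissible $G$-covers of stable $n$-pointed curves of genus $0$ form a smooth proper Deligne--Mumford stack over $\Z[1/|G|]$, quasi-finite over $\Mo n$. Its local ring at a cover is obtained from that of $\Mo n$ by extracting, for each node of the base curve, a $d$-th root of the parameter of the node, where $d$ is the order of the stabilizers above it. This root is a parameter of each node above.
\end{theo}

\subsection{The stacks}

Let $\cl X$ be a separated Deligne--Mumford stack of finite type over $\Z$. We write $\cl X\ord N$ for the stack of pairs $(x,\sigma)$, where $\sigma$ is an automorphism of $x$ of order $N$. It is open and closed in the inertia stack, hence finite and unramified over $\cl X$. If $A$ is the local ring at $x$, the local ring at $(x,\sigma)$ is
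$$A_\sigma=A/(\sigma a-a:\ a\in A),$$
and the automorphism group is the centralizer of $\sigma$. If $\cl X$ is smooth, so is $\cl X\ord N[1/N]$.

Suppose that $\cl X$ is smooth and has a boundary divisor with normal crossings. Let $q\in A$ be an equation of a branch of the boundary, and let $h\in\ord\sigma$ preserve this branch. Then $h(q)=\epsilon q$ for a unit $\epsilon$. The image of $\epsilon$ in $A_\sigma$ does not depend on $q$: it is the scalar by which $h$ acts on the invertible sheaf of the branch. In $A_\sigma$ we have
$$\epsilon^N=1,\qquad(\epsilon-1)q=0.$$

\begin{defi}\label{defbal}
The \emph{balanced} locus $\cl X^\bal\subset\cl X\ord N$ is the closed substack defined by all the equations $\epsilon=1$.
\end{defi}

It contains the closure of the part of $\cl X\ord N$ lying off the boundary. For $\cl X=\Mb_g$ the branches correspond to the nodes. If moreover $N$ is invertible, we recover the usual condition that $h$ acts on the two branches of a fixed node by inverse characters.

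Let $\cl T_g=(\Mb_g\ord2)\ord N$, for $g\ge2$. It classifies triples $(C,\sigma,\tau)$, where $C$ is stable and $\sigma,\tau$ are commuting automorphisms of orders $N$ and $2$. It is proper over $\Z$ by~\cite{DM}. We call a triple balanced if $(C,\sigma)$ is. Let $\cl H_{g,N}\subset\cl T_g$ be the locus where $C$ is smooth and $\tau$ is hyperelliptic on the fibres. It is open, since the last condition says that $\tau=-1$ on the Jacobian.

\begin{defi}
We let $\Hb_{g,N}$ be the closure of $\cl H_{g,N}$ in $\cl T_g$, and we put $\cl P_N=\cl H_{N-1,N}$ and $\Pb_N=\Hb_{N-1,N}$.
\end{defi}

Over $\Z[1/2]$, $\cl P_N$ is the stack of~\cite[3.1.1]{Ro}.

\section{The stack $\Pb_N$ at the tame primes}

\subsection{The invariant}

\begin{lemm}\label{four}
Let $(C,\sigma,\tau)$ be an $N$-Potts curve over an algebraically closed field in which $N\ne0$, possibly of characteristic $2$. Then $C/\sigma$ has genus $0$, and $\sigma$ has four fixed points, with characters $\zeta,\zeta,\zeta^{-1},\zeta^{-1}$ for a primitive $N$-th root of unity $\zeta$. All other orbits are free.
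\end{lemm}

\begin{proof}
On $C/\tau$, the automorphism $\sigma$ has two fixed points with inverse characters, and its other orbits are free. As $N$ is odd, it fixes the $f$ points above them, where $2\le f\le4$. The Riemann--Hurwitz formula reads $2N-4=N(2g(C/\sigma)-2)+f(N-1)$. So $f\equiv4$ modulo $N$, which gives $f=4$ and $g(C/\sigma)=0$. The double cover is then \'etale at these four points, and this gives the characters.
\end{proof}

Thus $C$ has an equation $w^N=\frac{(u-a)(u-b)}{(u-c)(u-d)}$, with $\sigma(w)=\zeta w$. We put
$$\rho=\frac{(a-c)(b-d)}{(a-d)(b-c)},\qquad J=\frac{(\rho-1)^2}{\rho}.$$
Both $\zeta$ and $\rho$ are well defined up to inversion, and the pair $(\eta,J)$ classifies $(C,\sigma)$.

In characteristic different from $2$ there is also an equation
\begin{equation}\label{Cz}
C_z:\ y^2=(x^N-1)(x^N-z^N),\qquad\mbox{for which}\qquad J=\frac{16z^N}{(z^N-1)^2}.
\end{equation}
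Indeed $u=y/(x^N-1)$ is a coordinate on $C_z/\sigma$, and the two pairs of branch points are $\pm z^{N/2}$ and $\pm1$.

\subsection{The moduli space}

\begin{theo}\label{tame}
The stack $\Pb_N[1/N]$ is smooth over $\Z[1/N]$ and open in $\cl T_{N-1}$. Its moduli space is $\PP^1_{R[1/N]}$ with coordinate $J$, and the singular curves lie at $J=0,\infty$. For a geometric point $R[1/N]\to k$, the moduli space of $\Pb_N\otimes_Rk$ is $\PP^1_k$, with the same coordinate.
\end{theo}

\begin{proof}
\step{1st step: the stack.} Inside the smooth stack $\Mb_{N-1}\ord N[1/N]$, the smooth curves with the ramification of lemma~\ref{four} form an open substack $\cl U$. Its closure $\cl N$ is a union of connected components. The smooth curves of $\cl N$ are those of $\cl U$, because tame ramification data are locally constant.

The universal curve over $\cl U_\Q$ has a hyperelliptic involution~\cite[3.1.3]{Ro}. This involution extends over $\cl N$, since $\cl N$ is normal and automorphism schemes are finite. It keeps order $2$ because they are unramified, and over $\cl U$ it acts as $-1$ on the Jacobian. We get a section over $\cl N$ of the finite unramified map $\cl T_{N-1}\to\Mb_{N-1}\ord N$, hence an open and closed immersion $\cl N\to\cl T_{N-1}$. By lemma~\ref{four}, the open substacks $\cl U$ and $\cl P_N[1/N]$ have the same points. So $\cl N=\Pb_N[1/N]$. Its moduli space $M$ is normal.

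\step{2nd step: the moduli space.} Over $R'=\Z[\zeta,1/N]$, consider the admissible $\Z/N\Z$-covers of four-pointed lines with characters $\zeta,\zeta,\zeta^{-1},\zeta^{-1}$. By theorem~\ref{ACV} their moduli space is finite and birational over $\Mo4=\PP^1_{R'}$, hence equal to it. Over $\rho=1$ the cover consists of two curves of genus $(N-1)/2$ meeting once. Over $\rho=0,\infty$ it consists of two lines meeting $N$ times. These curves are stable, so we get a surjection $\PP^1_{R'}\to M$.

This map is invariant under $\rho\mapsto1/\rho$ and under $\zeta\mapsto\zeta^{-1}$, as one sees generically by relabelling the four points. Hence it factors through the $J$-line $\PP^1_{R[1/N]}$. The resulting proper map is bijective on geometric points, since $\eta$ and $J$ are determined by $(C,\sigma)$. It is therefore finite and birational, and so an isomorphism.

\step{3rd step: the fibres.} The moduli space $M'$ of $\Pb_N\otimes_Rk$ is a normal curve, finite and radicial over $\PP^1_k$. The Kummer equation above defines a Potts curve over $k(\rho)$, so $k(J)\subset k(M')\subset k(\rho)$. The extension $k(\rho)/k(J)$ is given by $\rho^2-(J+2)\rho+1=0$ and is separable, even in characteristic $2$. Hence $M'=\PP^1_k$.
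\end{proof}

\begin{coro}\label{picard}
If $k$ is algebraically closed of characteristic $2$, each of the $\varphi(N)/2$ components of $\cl P_N\otimes_\Z k$ is isomorphic to $\Gm\times B(\Z/2N\Z)$. Its Picard group is $\Z/N\Z$.
\end{coro}

\begin{proof}
Here $\rho\ne1/\rho$, so only two homographies preserve both pairs of branch points. Every automorphism group is therefore $\ord{\sigma\tau}$, and each component is a $\Z/2N\Z$-gerbe over $\Gm$. The gerbe is trivial, because $H^2$ with finite coefficients vanishes on an affine curve over $k$. Its Picard group is $\Hom(\Z/2N\Z,k^\times)$.
\end{proof}

\section{Pointed rational curves with an automorphism of order $N$}

Let $n=rN+e$, with $r\ge1$ and $0\le e\le2$. Let $\sigma\in\mathfrak S_n$ have $r$ cycles of length $N$ and $e$ fixed points. Let $F_{r,e}$ be the fixed scheme of $\sigma$ in $M_{0,n}$ over $\Z$. It classifies pointed lines having a homography $\gamma$ that permutes the points as $\sigma$ does. Let $Z_{r,e}$ be its closure in $\Mo n$.

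\subsection{A tower of universal curves}

\begin{theo}\label{tower}
We have $Z_{1,0}=\Spec R$ and $Z_{1,1}=Z_{1,2}=\Spec\Z[\zeta]$. Forgetting all points but one of the last cycle gives an isomorphism
$$Z_{r+1,e}\stackrel{\sim}{\longrightarrow}Z_{r,e}\times_{\Mo n}\Mo{n+1}.$$
In particular, every $Z_{r,e}$ is integral, normal and flat over $\Z$.
\end{theo}

\begin{proof}
\step{1st step: $r=1$.} Call the points of the cycle $a_i$, and normalize $(a_0,a_1,a_2)=(\infty,0,1)$. Then
\begin{equation}\label{gamma}
\gamma(x)=\frac1{1-\theta x},\qquad\theta^{-1}=\eta+2,
\end{equation}
where $\eta=\eta(\gamma)$. On the open set where $\gamma^i(\infty)$, $0\le i<N$, are disjoint, lemma~\ref{CH} shows that $\psi_d(\eta)$ is invertible for the divisors $1<d<N$ of $N$. There $\gamma^N=1$ is equivalent to $\psi_N(\eta)=0$. So $F_{1,0}$ is a dense open subscheme of $\Spec R$.

The point $x=1+t$ is fixed by $\gamma$ exactly when $t^2-\eta t+1=0$. Hence $F_{1,1}$ and $F_{1,2}$ are dense open subschemes of $\Spec\Z[\zeta]$. By properness, the maps to $\Mo n$ extend to $\Spec R$ and $\Spec\Z[\zeta]$. The extensions are closed immersions, because one cross-ratio already gives a closed immersion into $\PP^1_\Z$. For $e>0$ take the fixed point $1+\zeta$. For $e=0$ and $N>3$ take $a_3=(\eta+2:\eta+1)$. For $e=0$ and $N=3$ we have $R=\Z$.

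\step{2nd step: reduction to a statement about discs.} Assume that $Z_{r,e}$ is integral, normal and flat, and let $U$ be the fibre product in the statement. It is a generically smooth nodal curve over $Z_{r,e}$, so it has the same three properties. The scheme $F_{r+1,e}$ is a dense open subscheme of $U$. Hence $Z_{r+1,e}\to U$ is proper and birational, and by Zariski's Main Theorem it suffices to prove that it is quasi-finite.

Let $y\in Z_{r+1,e}$ have image $y'\in U$. We show that $\kappa(y)$ is algebraic over $\kappa(y')$. Choose a real valuation centred at $y$ on an algebraic closure $\Omega$ of the function field. Let $k_0$ be the algebraic closure of $\kappa(y')$ in its residue field. Choose a coordinate in which $\gamma(x)=\zeta x$. The old points form a $\mu_N$-stable set $\mathsf A$, and the new ones form an orbit $\mathsf B=\mu_Nb$. The cross-ratios of $\mathsf A\cup\{b\}$ reduce into $\PP^1(k_0)$, and we need the same for $\mathsf A\cup\mathsf B$.

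So let $\Delta$ be a disc in which $\mathsf A\cup\mathsf B$ occupies at least four classes. It is enough to find a coordinate in which all these classes are $k_0$-rational.

\step{3rd step: the two cases.} Suppose that $\mathsf A$ occupies at least three classes. Send three points $a,a',a''\in\mathsf A$ from distinct classes to $0,1,\infty$. The other points of $\mathsf A$ then reduce into $\PP^1(k_0)$. So does $\omega b$ for $\omega\in\mu_N$, since its coordinate is the cross-ratio of $\omega^{-1}a,\omega^{-1}a',\omega^{-1}a'',b$.

Suppose now that $\mathsf A$ occupies at most two classes. Then at least two classes meet $\mathsf B$ and not $\mathsf A$. We claim that $\mathsf B\cap\Delta$ meets two classes. If not, the complement of $\Delta$ meets $\mathsf B$ and not $\mathsf A$, while $\Delta$ meets $\mathsf B$. Hence some $\omega\in\mu_N$ moves $\Delta$. The discs $\Delta$ and $\omega\Delta$ have the same radius, so they are disjoint. This is absurd, as both contain $\mathsf A$.

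Thus $\Delta$ contains points $b',\omega b'$ of $\mathsf B$ in distinct classes, and $u=(x-b')/((\omega-1)b')$ is a coordinate for $\Delta$. The points of $\mathsf B$ have coordinates algebraic over $\Q$, so they reduce into $\PP^1(k_0)$. Multiplication by $\omega$ reduces to $u\mapsto\bar\omega u+1$, a nontrivial homography of odd order defined over $k_0$. It permutes the classes meeting $\mathsf A$. There are at most two of them, so it fixes them, and they are $k_0$-rational.
\end{proof}

\subsection{Balanced actions}

Let $\cl B=[\Mo n/\mathfrak S_n]$, and let $\Gamma=(\Z/N\Z\wr\mathfrak S_r)\times\mathfrak S_e$ be the centralizer of $\sigma$. The part of $\cl B\ord N$ with the cycle type of $\sigma$ is the open and closed substack $[\Mo n^\sigma/\Gamma]$.

\begin{theo}\label{balanced}
The balanced locus in $[\Mo n^\sigma/\Gamma]$ is $[Z_{r,e}/\Gamma]$.
\end{theo}

\begin{proof}
The two closed substacks agree off the boundary. Let $D_0$ be a balanced curve over $k=\overline\F_p$, and let $\cl O$ be the local ring of the balanced locus at $D_0$. It suffices to show that the parameters of the nodes are not zero divisors in $\cl O$.

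\step{1st step: deformations as linear algebra.} Let $D$ be a deformation of $D_0$ over an artinian local ring $A$ with residue field $k$. For a component $w$ of $D_0$, the invertible sheaf of degree $1$ on $w$ and $0$ elsewhere lifts uniquely. It defines a canonical contraction of $D$ to the scheme $P_w$ of lines in a free module $V_w$ of rank $2$.

If $w$ and $w'$ meet, then $D\to P_w\times P_{w'}$ factors through a unique relative divisor of bidegree $(1,1)$. Its equation is $\phi(x_w)\wedge x_{w'}=0$, where $\phi:V_w\to V_{w'}$ is unique up to a unit and has rank one over $k$. The element $\det\phi$ is a parameter of the node. Conversely, any deformations of the maps $\phi$ and of the marked points define a deformation of $D_0$ inside $\prod P_w$. Indeed, the subscheme they cut out is locally isomorphic to one of the lines or to one of these divisors.

Now assume that $G=\ord\sigma$ acts on $D$. As $N$ is odd, $G$ fixes a vertex $o$ of the dual tree; if $e>0$ we take one carrying a fixed marked point. For $w\ne o$, let $w'$ be its neighbour towards $o$, and $\phi_w$ the corresponding map. The stabilizers satisfy $G_w\subset G_{w'}$; call the index $d_w$. Choose representatives for the orbits of vertices, closed under $w\mapsto w'$.

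Let $M_w\in\GL(V_w)$ represent the generator $\sigma^{[G:G_w]}$ of $G_w$. Starting from $o$, we can scale these matrices so that
\begin{equation}\label{inter}
\phi_wM_w=M_{w'}^{d_w}\phi_w .
\end{equation}
The branch of the boundary given by this node is the zero scheme of $\det\phi_w$, viewed as a canonical section of $(A\phi_w)^{-2}\otimes\det V_{w'}\otimes(\det V_w)^{-1}$. So the action is balanced if and only if, for all $w\neq o$,
\begin{equation}\label{dets}
\det M_w=\det M_{w'}^{d_w}.
\end{equation}
In that case Cayley--Hamilton and~(\ref{inter}) give $(\tr M_w-\tr M_{w'}^{d_w})\phi_w=0$. As $\phi_w$ has an invertible entry, the traces agree too. Thus $M_w$ has the characteristic polynomial of $M_o^{[G:G_w]}$.

\step{2nd step: for a balanced action, $\psi_N(\eta(M_o))=0$.} Write $\eta(M_o)=t+t^{-1}$ in a free extension of $A$ of rank $2$. Suppose that $h\in G$ has order prime to $p$ and acts trivially on a component of $D_0$. It then preserves the adjacent components, and has $\eta=2$ on them, so it acts trivially on them as well. Hence $h=1$. Applying this to $o$, we see that the reduction of $t$ has order $m$.

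If $\alpha=0$, lemma~\ref{CH} for $M_o$ gives $\prod_{1<d\mid N}\Phi_d(t)=0$. If $\alpha>0$, some component is preserved by $\sigma^{N/p}$ without being fixed pointwise; otherwise, starting from $o$, this element would be trivial everywhere. Lemma~\ref{CH} on that component gives
$$0=\Phi_p(t^{N/p})=\prod_{d\mid m}\Phi_{p^\alpha d}(t).$$
In both cases every factor other than $\Phi_N(t)$ is a unit. This proves the assertion.

Conversely, assume $\psi_N(\eta(M_o))=0$, (\ref{inter}) and~(\ref{dets}). Then by lemma~\ref{CH}, $M_w^{|G_w|}$ is scalar whenever $G_w\ne1$. So the orders of the stabilizers impose no further condition.

\step{3rd step: a parameter ring.} We build a domain $B$ of characteristic $0$ that carries all these data. The starting point depends on $e$.

If $e=0$, scale $M_o$ to have trace $1$, which is possible because $\eta+2\in R^\times$. We start from the domain $R[a,b,c]/(a(1-a)-bc-(\eta+2)^{-1})$.

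If $e=1$, take a basis adapted to the fixed point. Then $M_o=\left(\begin{smallmatrix}\zeta&b\\0&1\end{smallmatrix}\right)$, and we start from $\Z[\zeta][b]$.

If $e=2$, consider the chain of components joining the two fixed points, and use bases adapted to these two points. Along the chain each $\phi_w$ is diagonal with entries $1$ and $q_w$. Conditions (\ref{inter}) and~(\ref{dets}) say that every $M_w$ equals $M_o=\diag(\zeta,1)$. We start from the polynomial ring over $\Z[\zeta]$ in the $q_w$.

We then add the other representatives $w$, moving away from $o$. In a suitable basis of $V_w$ we have $\phi_w=\Lambda\diag(1,q)$ with $\Lambda$ invertible. Adjoin to the ring a generic invertible matrix $\Lambda$ and a variable $q$. If $G_w=1$ nothing more is needed. Otherwise write $\Lambda^{-1}M_{w'}^{d_w}\Lambda=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Conditions (\ref{inter}) and~(\ref{dets}) are equivalent to
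$$M_w=\begin{pmatrix}a&bq\\c'&d\end{pmatrix},\qquad qc'=c.$$
The matrix $M_{w'}^{d_w}$ is not scalar over our domain, since its invariant $\eta$ is a root of $\psi_{|G_w|}$. As $\Lambda$ is generic, $c\ne0$. Adjoining $c'$ with the relation $qc'=c$ therefore gives a domain, in which $q\ne0$. Finally, adjoin one variable for the position of each free orbit of marked points.

The curve $D_0$, with a choice of bases, gives a $k$-point of $\Spec B$. Let $\widehat B$ be the local ring there. The universal data, transported by $G$ to all vertices, define a balanced deformation and hence a map $\cl O\to\widehat B$. We have shown that every balanced deformation over an artinian ring comes from $\widehat B$. Applying this to the artinian quotients of $\cl O$ shows that $\cl O\to\widehat B$ is injective. Since $\widehat B$ is flat over the domain $B$, the parameters $q$ are not zero divisors in it.
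\end{proof}

\section{Hyperelliptic curves of any genus}

In this section we work over $\Z[1/2]$, and $n=2g+2$.

\subsection{Double covers}

Let $\cl A$ be the stack of admissible double covers $C'\to D$ branched at $n$ unordered points. Let $\Hb_g$ be the closure of the hyperelliptic locus in $\Mb_g\ord2$; it is a union of connected components of this smooth stack. Taking the base curve and stabilizing the cover give two maps
$$\cl B\longleftarrow\cl A\longrightarrow\Hb_g .$$
We recall their local structure, which is well known (compare~\cite{Co,Sc}). Call a node of $D$ \emph{odd} if it has an odd number of marked points on each side. Call a component a \emph{twin} if it has one node and two marked points. Let $\cl A\to\cl Y$ be either map.
\begin{itemize}
\item[(a)] It is bijective on isomorphism classes of geometric points. On automorphism groups it is a surjection $H\to\bar H$, whose kernel $E$ is an elementary abelian $2$-group.
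\item[(b)] The local ring $A$ of $\cl A$ has coordinates that include parameters for the branches of the boundary. The group $E$ acts through all sign changes of certain of these parameters $s_1,\dots,s_l$, and fixes the other coordinates. The group $H$ permutes the ideals $(s_j)$. The local ring of $\cl Y$ is $A_0=A^E$.
\end{itemize}
For $\cl Y=\cl B$, the cover of $D$ is unique and is ramified over the odd nodes. The $s_j$ are the square roots of the parameters of these nodes, by theorem~\ref{ACV}. The group $E$ has one involution for each piece of $D$ cut along the odd nodes. It multiplies $s_j$ by the product of the two adjacent signs, and all sign changes occur because $D$ is a tree.

For $\cl Y=\Hb_g$, stabilization contracts exactly the lines above the twins. One recovers $C'$ by inserting a line, with involution $x\mapsto1/x$, at each node whose branches are exchanged by $\tau$. Every automorphism lifts to $C'$, and $E$ is generated by the maps $x\mapsto-x$ on these lines. The $s_j$ are the parameters of the nodes of the twins. Finally, for a scheme $V$ \'etale over $\Hb_g$, the moduli space of $\cl A\times_{\Hb_g}V$ is finite and birational over $V$, hence equal to $V$. This gives $A_0=A^E$.

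In all three stacks the branches of the boundary are indexed by the nodes of $D$. On $\Hb_g$, each branch is defined by the parameter of one node of the stable curve, or of either node of a conjugate pair. An automorphism of odd order preserving a pair fixes both its members. So $\Hb_g^\bal$ consists of the balanced triples in $\Hb_g\ord N$.

\begin{lemm}\label{transfer}
For either map, $\cl A^\bal\to\cl Y^\bal$ is flat and bijective on geometric points. It induces an isomorphism of moduli spaces, also after any base change. On local rings it has the form
$$B_0\longrightarrow B_0[s_O]_O\,/\,(s_O^2-q_O)_O,$$
where $O$ runs through the $\sigma$-orbits in $\{1,\dots,l\}$ and $q_O$ is the image of $s_j^2$ for some $j\in O$.
\end{lemm}

\begin{proof}
As $N$ is odd, $H^1$ and $H^2$ of $\Z/N\Z$ with values in an abelian $2$-group vanish. So an element $\bar\sigma\in\bar H$ of order $N$ has a lift $\sigma$ of order $N$, unique up to conjugation by $E$. This gives the bijection on points. It also shows that the centralizer of $\sigma$ maps onto that of $\bar\sigma$, with kernel $E^\sigma$.

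If $\epsilon$ is the scalar attached to a branch of $\cl A$, the corresponding scalar for $\cl Y$ is $\epsilon$ or $\epsilon^2$. Since $\epsilon^N=1$, the stack $\cl A^\bal$ is the full preimage of $\cl Y^\bal$ in $\cl A\ord N$. Its local ring is thus $(A\otimes_{A_0}B_0)/(\sigma s_j-s_j)_j$.

Each $\sigma s_j$ is an eigenvector of $E$, so it is an $A_0^\times$-multiple of some $s_{j'}$. We may therefore take the parameters of an orbit of length $d$ to be $s,\sigma s,\dots,\sigma^{d-1}s$. Then $\sigma^ds=\epsilon s$ with $\epsilon\in A_0^\times$. In $B_0$ we have $\epsilon^2=\epsilon^N=1$, so $\epsilon=1$. The relations thus only identify the parameters within each orbit. This gives the stated ring, which is free over $B_0$.

By the vanishing of $H^1$, the group $E^\sigma$ acts through all sign changes of the $s_O$. Its ring of invariants is therefore $B_0$, and this persists after any base change. Taking invariants under the centralizers, we find that the moduli spaces have the same local rings. Having also the same geometric points, they are isomorphic.
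\end{proof}

\subsection{The moduli space}

A homography of order $N$ over a field has at most two fixed points, and its other orbits are free. So $\cl H_{g,N}[1/2]$ is empty unless $2g+2=rN+e$ with $0\le e\le2$, and then $\sigma$ has the cycle type of section~3 on the branch points. For a singular curve we define the cycle type using a lift of order $N$ to the admissible cover.

\begin{theo}\label{allgenus}
Let $2g+2=rN+e$ with $0\le e\le2$. Then $\Hb_{g,N}[1/2]$ is the open and closed substack of $\Hb_g^\bal$ where $\sigma$ has $r$ free orbits and $e$ fixed points on the branch points. It is flat over $\Z[1/2]$, and its moduli space is the normal scheme $Z_{r,e}[1/2]/\Gamma$.
\end{theo}

\begin{proof}
Let $\cl V\subset\Hb_g^\bal$ and $\cl Q\subset\cl A^\bal$ be the parts with this cycle type. Theorem~\ref{balanced} and lemma~\ref{transfer} give faithfully flat maps
\begin{equation}\label{roof}
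[Z_{r,e}[1/2]/\Gamma]\longleftarrow\cl Q\longrightarrow\cl V,
\end{equation}
which are isomorphisms on moduli spaces. The stack on the left is flat over $\Z[1/2]$, and the smooth curves are schematically dense in it. Both properties pass to $\cl Q$ and descend to $\cl V$. The smooth curves in $\cl V$ form $\cl H_{g,N}[1/2]$, so $\cl V$ is its closure. Normality follows from theorem~\ref{tower}.
\end{proof}

\section{Moduli space of $\Pb_N$}

\subsection{The model $X_N$}

Recall that $X_N$ is the closure of the image of $(J_{p,i}):\PP^1_K\to\prod\PP^1_R$. Over $R[1/N]$ it is the $J$-line.

Fix a prime $\mathfrak p$ of $R$ above $p\mid N$. Put $J_i=J_{p,i}$ for $1\le i\le\alpha$. If $m>1$, put also $J_0=J$; the coordinates coming from the other primes are unit multiples of it. Over $R_{\mathfrak p}$, the scheme $X_N$ is covered by two affine lines and by the charts with coordinates $J_{i+1},J_i^{-1}$ and equation
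$$J_{i+1}\cdot J_i^{-1}=p^2\quad(i\ge1),\qquad J_1\cdot J_0^{-1}=p^2\lambda_p .$$
So $X_N$ is normal and semistable. Its fibre at $\mathfrak p$ is a chain of lines $L_i$ with coordinates $J_i$.

\subsection{The main theorem}

\begin{theo}\label{main}
For every odd $N\ge3$, the stack $\Pb_N$ is proper and flat over $\Z$. It is open and closed in the stack of balanced triples, and its moduli space is $X_N$.
\end{theo}

\begin{proof}
The first assertions hold over $\Z[1/N]$ by theorem~\ref{tame}, and over $\Z[1/2]$ by theorem~\ref{allgenus} with $(r,e)=(2,0)$. Theorem~\ref{tame} also identifies the moduli space with $X_N$ over $\Z[1/N]$. We must extend this identification across each $\mathfrak p\mid p\mid N$.

There the moduli space is $Y/\Gamma$, with $Y=Z_{2,0}$. By theorem~\ref{tower}, $Y$ is the stable model over $R$ of the line marked by one orbit. Let $\Omega\supset K$ be an algebraically closed valued field inducing $\mathfrak p$, with $v(p)=1$. Over $\Omega$, this marked line is $(\PP^1,\mu_N)$, its point $z$ corresponds to the curve $C_z$, and the quotient map is given by~(\ref{Cz}).

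For $\omega\in\mu_N\setminus\{1\}$, the points $1,\omega,\omega^2$ are equidistant. Hence, up to the action of $\mu_N$, the components of the special fibre of $Y$ are the discs $v(z-1)\ge v(\omega-1)$. If $\omega$ has order $p^l$, then
$$v(\omega-1)=\delta_l:=\frac1{p^{l-1}(p-1)}.$$
Otherwise $v(\omega-1)=0$, and this case occurs exactly when $m>1$.

Let $\omega$ have order $p^l$, and put $u=(z-1)/(\omega-1)$ and $i=\alpha-l+1$. Consider $z^N-1=\prod_{\xi\in\mu_N}(z-\xi)$ as a polynomial in $u$. The factors with $\xi\in\mu_{p^l}$ each have Gauss valuation $\delta_l$, and their roots reduce $p^{l-1}$ times to each point of $\F_p$. For each $l'>l$, the factors with $\xi$ of order $p^{l'}$ contribute $1$ in total. The remaining factors are units. So $z^N-1$ has Gauss valuation
$$\frac p{p-1}+\alpha-l=i+\frac1{p-1},$$
and after scaling it reduces to $(u^p-u)^{p^{l-1}}$. Since $v(\lambda_p)=2/(p-1)$, the function $J_i$ is a unit at the generic point of this component, with reduction
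\begin{equation}\label{redi}
\bar J_i\propto(u^p-u)^{-2p^{\alpha-i}}.
\end{equation}
If $m>1$, then on the disc $v(z)\ge0$ we have
\begin{equation}\label{red0}
\bar J_0=\left(\frac{16z^m}{(z^m-1)^2}\right)^{p^\alpha}.
\end{equation}
These reductions are nonconstant. So the valuations of $K(J)$ given by the components of $Y/\Gamma$ above $\mathfrak p$ are exactly the Gauss valuations of the $J_i$, that is, those of the lines $L_i$.

Two normal proper models with the same vertical valuations are equal. Indeed, the closure of the graph in their product has no curve contracted by either projection, so it is finite and birational over both.
\end{proof}

\section{The fibres of $\Pb_N$ at the wild primes}

We keep the notation of the last proof, and write $k$ for the residue field of $\Omega$.

\subsection{The stable curves}

Define rooted pointed trees $\mathsf T_l$ as follows. The tree $\mathsf T_0$ is a marked point, and $\mathsf T_l$ is a line, rooted at $\infty$, with a copy of $\mathsf T_{l-1}$ at each point of $\F_p$. Let $T_l$ be its double cover branched at the root and the marked points. This is a tree of copies of $y^2=x^p-x$, of genus $(p^l-1)/2$. For a curve $B:y^2=f(x)$, let $B*T_l$ be obtained by attaching $T_l$ at each zero of $f$; thus $B*T_0=B$.

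Let $\Theta_i$ be a line with a copy of $\mathsf T_i$ at each point of $\mu_m$. If $m=1$, let it be $\mathsf T_i$ with its root forgotten. It has $mp^i$ marked points. If $B$ has two points at infinity, let $\Theta_i[B]$ consist of two copies of $\Theta_i$, with each pair of corresponding marked points joined by a copy of $B$. If $mp^i=1$, let it be $B$.

Put $\nu_0=0$, $\nu_i=2i+\frac2{p-1}$ for $1\le i\le\alpha$, and $\nu_{\alpha+1}=\infty$.

\begin{theo}\label{list}
Let $C$ be an $N$-Potts curve over $\Omega$ and $\nu=-v(J)$. Its stable reduction is obtained by contracting the unstable rational components in the following curve.
\begin{itemize}
\item[\rm(i)] If $\nu<0$, or if $\nu=0$ and $m=1$: two copies of $(y^2=x^m-1)*T_\alpha$ glued at infinity.
\item[\rm(ii)] If $\nu=0$ and $m>1$: the curve $B*T_\alpha$, where $B$ is an $m$-Potts curve with $J(B)^{p^\alpha}=\bar J$.
\item[\rm(iii)] If $\nu_i<\nu<\nu_{i+1}$ with $0\le i\le\alpha$: the curve $\Theta_i[(y^2=x^2-1)*T_{\alpha-i}]$.
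\item[\rm(iv)] If $\nu=\nu_i$ with $1\le i\le\alpha$: the curve $\Theta_{i-1}[B*T_{\alpha-i}]$, where $B$ is the $p$-Potts curve $y^2=(x^p-x)(x^p-x-c)$ and $\bar J_i=\kappa_i\,c^{-2p^{\alpha-i}}$. Here $\kappa_i\in k^\times$ does not depend on $C$.
\end{itemize}
Every $k$-point of $\Pb_N$ above $\mathfrak p$ is such a reduction.
\end{theo}

\begin{proof}
Write $C=C_z$. Its stable reduction is the stabilization of the admissible double cover of the reduction of $(\PP^1,\mu_N\cup z\mu_N)$. A coset of $\mu_{p^l}$, together with $\infty$, reduces to $\mathsf T_l$.

If $v(z)\ne0$, then $\nu<0$ and the two orbits are separated by an odd node. This gives (i).

Otherwise, multiply $z$ by a root of unity so that $\delta=v(z-1)$ is maximal. Then
$$\nu=2\sum_{\xi\in\mu_N}\min(\delta,v(1-\xi)).$$
This is a strictly increasing function of $\delta$. It vanishes at $0$ and equals $\nu_i$ at $\delta_{\alpha-i+1}$.

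If $\delta=0$, the points occupy the $2m$ classes $\mu_m\cup\bar z\mu_m$ of the unit disc, with a coset of $\mu_{p^\alpha}$ in each. This gives (i) if $m=1$, and (ii) by~(\ref{red0}) if $m>1$.

If $\delta>0$, let $\Delta$ be the disc $v(x-1)\ge\delta$, and write $\Delta\cap\mu_N=\mu_{p^l}$. The $N/p^l$ translates of $\Delta$ are arranged along $\Theta_{\alpha-l}$. Each contains an even number $2p^l$ of points, so the cover splits over $\Theta_{\alpha-l}$. If $l=0$ or $\delta<\delta_l$, the points in $\Delta$ occupy two classes, each holding a coset of $\mu_{p^l}$. This gives (iii). If $\delta=\delta_l$, they occupy the classes $\F_p\cup(\bar u+\F_p)$, each holding a coset of $\mu_{p^{l-1}}$. Here $u$ is the coordinate of $z$, and $\bar u\notin\F_p$ by maximality of $\delta$. With $c=\bar u^p-\bar u$, formula~(\ref{redi}) gives (iv).

The last assertion holds because every $k$-point of $X_N$ above $\mathfrak p$ lifts to a point with $J\ne0,\infty$.
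\end{proof}

The reduction is smooth only in case (iv) with $N=p$. Together with theorem~\ref{tame}, this removes the exclusion of the prime $2$ from~\cite[3.2.1 and 4.1]{Ro}:

\begin{coro}
The moduli space of $\cl P_N$ is $\Gm\otimes R[1/N]$, with coordinate $J$, if $N$ is composite. It is $\Gm\otimes R$, with coordinate $p^2\lambda_pJ$, if $N=p$ is prime.\qed
\end{coro}

\subsection{Base change}

\begin{theo}\label{basechange}
The map from the moduli space of $\Pb_N\otimes_Rk$ to $X_N\otimes_Rk$ is purely inseparable of degree $p^{\alpha-i}$ over $L_i$. The moduli space of $\Pb_N$ commutes with reduction modulo a prime $\ell$ if and only if $\ell\nmid N$ or $\ell=N$. If $N$ is prime, it commutes with every base change.
\end{theo}

\begin{proof}
By~(\ref{roof}) and lemma~\ref{transfer}, the moduli space of $\Pb_N\otimes_Rk$ is $(Y\otimes_Rk)/\Gamma$. The group $\Gamma$ relabels the two orbits, so it acts through the maps $z\mapsto\xi z^{\pm1}$, $\xi\in\mu_N$.

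On a component above $L_i$ with $i\ge1$, the stabilizer acts by $u\mapsto\pm u+a$, $a\in\F_p$. The field of invariants is $k((u^p-u)^2)$. On the component above $L_0$, the field of invariants is $k(z^m/(z^m-1)^2)$. Formulas (\ref{redi}) and~(\ref{red0}) now give the degrees. They all equal $1$ exactly when $\alpha=m=1$. In that case we have a birational map of projective lines, hence an isomorphism. With theorem~\ref{tame}, this shows that the moduli space commutes with $R\to R/\mathfrak l$, for a prime $\mathfrak l\mid\ell$, if and only if $\ell\nmid N$ or $\ell=N$.

\'Etale locally on $X_N$, write the stack as $[\Spec A/H]$, with $H$ finite and $A$ flat over $R$. For a nonzero $\pi\in R_{\mathfrak l}$, the cokernel of the injection $A_{\mathfrak l}^H/\pi\to(A_{\mathfrak l}/\pi)^H$ is the $\pi$-torsion of $H^1(H,A_{\mathfrak l})$. This module is killed by $|H|$. So commutation with $R\to R/\mathfrak l$ means that it vanishes, and commutation with $\Z\to\F_\ell$ means that it vanishes for all $\mathfrak l\mid\ell$. This proves the second assertion.

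If $N$ is prime we get $H^1(H,A)=0$. A projective resolution of length one then gives $(A\otimes M)^H=A^H\otimes M$ for every module $M$ over $\Z$ or over $R$.
\end{proof}

\subsection{Singularities of the stack}

\begin{theo}\label{regular}
If $N=p$ is prime, then $\Pb_p$ is regular. It is smooth over $R$ except at the point $J_{p,1}=0$ of characteristic $p$, where the fibre has an ordinary double point. If $N$ is composite, then $\Pb_N$ fails to be normal above every prime dividing $N$.
\end{theo}

\begin{proof}
Let $N=p$. By theorem~\ref{tame} we may work at $\mathfrak p$. There $Y$ is the projective line with the coordinate $x$ of~(\ref{gamma}), and the second orbit is $b_i=\gamma^i(x)$. An odd node occurs only when $x$ is the fixed point of $\gamma$, which corresponds to $J_{p,1}=0$. At the other points $\cl Q$ is smooth over $R$ by lemma~\ref{transfer}, and so is $\Pb_p$ by flat descent.

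At the fixed point there is a single node and no twin. A parameter of the node is the cross-ratio of $a_0,a_1,b_0,b_1$, namely
$$\frac{x-\gamma(x)}x\ \propto\ t^2-\eta t+1=(t-1)^2+\lambda_pt,\qquad x=1+t.$$
By lemma~\ref{transfer}, the local ring of $\Pb_p$ is defined by $s^2-(t-1)^2=\lambda_pt$. As $\lambda_p$ is a uniformizer at $\mathfrak p$ and $t$ is a unit, this ring is regular and its fibre is a double point.

Let $N$ be composite. Take a general point of $L_0$ if $m>1$, and of $L_1$ if $m=1$. The curve has no twin, and the roots of its tails form two orbits of odd nodes. All its nodes persist along the component. By lemma~\ref{transfer}, the local ring of $\Pb_N$ modulo $\mathfrak p$ is $k[[x]][s_O]_O/(s_O^2)_O$, with at least two variables $s_O$. At the height one prime generated by $\mathfrak p$ and the $s_O$, the embedding dimension is therefore at least $2$. So the stack is not normal.
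\end{proof}

\end{document}
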